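\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{Pr}}
\newcommand{\Dinf}{D_{\mathrm{inf}}}
\newcommand{\Reg}{\mathrm{Regret}}
\newcommand{\mut}{\tilde{\mu}}
\newcommand{\ep}{\epsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\title{Optimality of Thompson Sampling with Proper Priors\\ Depends on the Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

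\begin{document}
\maketitle

\begin{abstract}
Thompson sampling (TS) is known to attain the asymptotic regret bound of Burnetas and Katehakis only in a short list of models, each with specially chosen priors. In this paper we treat general models and priors. We say that a model has a trap if the infimum of divergences that defines the bound is attained. First we prove, for regular compact models of finite or infinite dimension, that TS is asymptotically optimal under every proper prior of full support if and only if there is no trap. The same method shows that every such prior is optimal in non-compact exponential families of any dimension, and that nonparametric priors attain the bound under a support condition. Next we prove that in a smooth model with a nondegenerate trap, such as a location family with Gaussian mixture noise, no proper prior of full support makes TS optimal. We also find the exact regret constant in this case. It is the lower bound plus an explicit term that depends on the prior.
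\end{abstract}

\section{Introduction}
In the stochastic multiarmed bandit problem a player repeatedly pulls one of several arms with unknown reward distributions, and has to balance learning about the arms against earning from them. \citet{lai} and \citet{bk} showed that a policy which works on all instances of a model has expected regret at least $(C^*-o(1))\log T$ after $T$ rounds, for an explicit constant $C^*$. Their bound holds in every model.

Thompson sampling (TS) \citep{thompson} is also defined in every model: it draws a parameter for each arm from the posterior and pulls the arm that looks best. Its optimality, however, has been proved one model at a time. The known cases are Bernoulli rewards with the uniform prior \citep{kkm,ag}, one-parameter exponential families with Jeffreys prior \citep{korda}, and multinomial and bounded rewards with Dirichlet-type posteriors \citep{riou}, together with the following two-parameter models.

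\citet{ht} studied normal rewards with unknown means and variances under the improper priors $\sigma^{-1-2\alpha}$. They found that TS is optimal for $\alpha<0$ and fails for the reference and Jeffreys priors. Similar effects occur for Pareto and uniform rewards \citep{pareto,uniform}. These proofs use closed forms of the posterior. Honda and Takemura left the extension to other multiparameter models open, \citet{korda} asked about multidimensional exponential families and other priors, and \citet{uniform} asked whether some choice of prior works in general models.

The general analyses known to us do not answer these questions. \citet{mazumdar} and \citet{jaiswal} flatten the posterior and do not obtain the constant $C^*$. \citet{baudry} change the selection rule and need two-sided estimates of the posterior for each model. \citet{maillard} treats general exponential families with a view to confidence bound policies.

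In this paper we show that, for proper priors, the answer is governed by one property of the model. The constant $C^*$ involves the infimum of a divergence over the distributions whose mean is strictly above a given level. A \emph{trap} is a case in which this infimum is attained. For regular compact models, all priors of full support are optimal exactly when there is no trap. All such priors are also optimal in exponential families, including the normal, gamma, beta and log-normal families with both parameters unknown, and a similar result holds for nonparametric priors on densities. On the other hand, one nondegenerate trap makes TS suboptimal under \emph{every} prior of full support, and we compute its regret constant. TS was known to be suboptimal when arms share information \citep{end}. Here it fails with independent arms and an exact posterior in a smooth one-parameter model, where the bound is attainable.

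The difficult term in the analysis of TS is the expected posterior odds against the optimal arm. We evaluate it by exchanging the true parameter with the sampled one. After this exchange no tail estimate of the posterior is needed for this term, and the same exchange gives the lower bounds.

Section~\ref{sec:pre} fixes the setting and Section~\ref{sec:main} states the results. Section~\ref{sec:ineq} collects inequalities for posterior distributions. The positive results are proved in Section~\ref{sec:pos} and the negative ones in Section~\ref{sec:neg}.

\section{Preliminaries}\label{sec:pre}
A model is a family $\{P_\theta:\theta\in\Theta\}$ of distributions on $\R$ with finite means $\mu(\theta)$ and jointly measurable densities $f_\theta$ with respect to a $\sigma$-finite measure. There are $K\ge2$ arms, and arm $i$ yields independent rewards $X_{i,1},X_{i,2},\dots$ from $P_{\theta_i}$. We write $\mu_i=\mu(\theta_i)$, order the arms so that $\mu^*=\mu_1\ge\dots\ge\mu_K$, and put $\Delta_i=\mu^*-\mu_i$. An \emph{instance} is a choice of $(\theta_1,\dots,\theta_K)$ with $\mu^*<\bar\mu:=\sup_\theta\mu(\theta)$. The arm pulled in round $t$ is $J(t)$, the number of pulls of arm $i$ before round $t$ is $N_i(t)$, and
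\[
\Reg(T)=\sum_{t=1}^T\Delta_{J(t)}.
\]
The symbols $\Prob$ and $\E$ refer to the true instance. We write $\Prob_\theta$ and $\E_\theta$ when $\theta_1$ is replaced by $\theta$, and also use $\E_\theta$ for integration of one reward against $P_\theta$. Positive constants $c,C$ do not depend on $n$ or $T$ and may change from line to line.

\subsection{Asymptotic Bound}
Let $D(\theta\Vert\eta)$ be the Kullback--Leibler divergence of $P_\theta$ from $P_\eta$, and put
\[
\Dinf(\theta,x)=\inf_{\eta:\,\mu(\eta)>x}D(\theta\Vert\eta),\qquad
C^*=\sum_{i:\Delta_i>0}\frac{\Delta_i}{\Dinf(\theta_i,\mu^*)}.
\]
A policy whose expected regret is subpolynomial for all parameters satisfies $\liminf\E[\Reg(T)]/\log T\ge C^*$ \citep{bk}. We call a policy \emph{asymptotically optimal} if on every instance
\begin{equation}\label{eq:opt}
\limsup_{T\to\infty}\frac{\E[\Reg(T)]}{\log T}\le C^*.
\end{equation}
We use the customary condition
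\begin{equation}\label{eq:cont}
\Dinf(\theta,\cdot)\text{ is continuous on }(\mu(\theta),\bar\mu)\text{ for every }\theta.
\end{equation}
Right continuity is automatic. Left continuity holds if $D(\theta\Vert\cdot)$ is continuous with compact sublevel sets and $\mu$ is continuous with no local maximum below $\bar\mu$, as one sees by taking a limit of near-minimizers.

\begin{definition}
A triple $(\theta,\eta,x)$ is a \emph{trap} if $\mu(\theta)\le x<\mu(\eta)<\bar\mu$ and $D(\theta\Vert\eta)=\Dinf(\theta,x)$.
\end{definition}
A trap makes $\Dinf(\theta,\cdot)$ constant on $[x,\mu(\eta))$. There is therefore no trap if these functions are strictly increasing on $(\mu(\theta),\bar\mu)$.

\subsection{Priors and Thompson Sampling}
A prior is always a probability measure $\Pi$ on $\Theta$, used independently for each arm. It has \emph{full support} if it charges every nonempty open set. For the arm $i$ under discussion let
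\[
f^n_\theta=\prod_{j=1}^nf_\theta(X_{i,j}),\qquad \ell_n(\theta)=\frac1n\log f_\theta^n,\qquad m_n(A)=\int_Af_\theta^n\,\Pi(\rd\theta).
\]
The posterior is $\Pi_{i,n}(A)=m_n(A)/m_n(\Theta)$. In round $t$, TS draws $\tilde\theta_i(t)$ from $\Pi_{i,N_i(t)}$ independently for each $i$, and pulls an arm with the largest $\mut_i(t)=\mu(\tilde\theta_i(t))$. Ties are broken by any fixed rule. We put $\mut^*(t)=\max_i\mut_i(t)$ and denote the history before round $t$ by $\cF_t$.

\subsection{Regular Models}
A model is \emph{regular} if $(\Theta,\rho)$ is a compact connected metric space, $\theta\mapsto P_\theta$ is one-to-one, $\mu$ is continuous, \eqref{eq:cont} holds, the densities are positive, and
\begin{equation}\label{eq:lip}
|\log f_\theta(z)-\log f_\eta(z)|\le L(z)\rho(\theta,\eta),\qquad \sup_\theta\E_\theta[e^{a_0L}]<\infty
\end{equation}
for some function $L\ge1$ and some $a_0>0$. The dimension of $\Theta$ may be infinite.

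A regular model is \emph{smooth} if $\Theta\subset\R^d$ is the closure of its interior, $\rho$ is Euclidean, and in the interior $\theta\mapsto\log f_\theta(z)$ has continuous derivatives of orders one to three with norms at most $L(z)$. A trap $(\theta,\eta,x)$ of a smooth model is \emph{nondegenerate} if $\eta$ is an interior point, it is the only minimizer of $D(\theta\Vert\cdot)$ on $\{\mu\ge x\}$, and the Hessian of $D(\theta\Vert\cdot)$ at $\eta$ is positive definite. This forces $\mu(\theta)<x$.

\section{Regret of Thompson Sampling}\label{sec:main}
Our first theorem characterizes the regular models in which the choice of prior is irrelevant to optimality.

\begin{theorem}\label{thm:char}
Consider a regular model.
\begin{enumerate}
\item[(a)] If it has no trap, TS is asymptotically optimal under every prior of full support.
\item[(b)] The converse holds, provided that no function $D(\theta\Vert\cdot)$ is constant on a nonempty open set.
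\end{enumerate}
\end{theorem}

For example, there is no trap if $\Theta$ is a convex subset of a normed space and the log-likelihood is concave. Indeed $D(\theta\Vert\cdot)$ is then convex, so a small step from $\eta$ towards $\theta$ lowers it and keeps the mean above $x$. The next two theorems treat the main models that are not regular in our sense.

\begin{theorem}\label{thm:exp}
Let $f_\theta(z)=\exp(\theta\cdot\phi(z)-\psi(\theta))$ be a minimal exponential family on an open convex set $\Theta\subset\R^d$. Assume that $\mu$ is continuous and that \eqref{eq:cont} holds. Then TS is asymptotically optimal under every prior of full support.
\end{theorem}

The prior needs no density, conjugacy or moments. The sufficient condition after \eqref{eq:cont} covers the normal, gamma, beta, log-normal and multinomial families with all parameters unknown.

For nonparametric models we need a support condition, as in the consistency theorem of \citet{schwartz}. We say that $\Pi$ \emph{covers} a density $g$ if $\Pi(\{\theta:f_\theta\ge bg\text{ a.e.}\})>0$ for every $b<1$.

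\begin{theorem}\label{thm:np}
Let $\cQ$ be a convex, weakly closed and uniformly integrable set of distributions containing every $P_\theta$. Define $\bar\mu$, $\Dinf$ and $C^*$ using all of $\cQ$. Suppose that $\Pi$ covers $f_{\theta_1},\dots,f_{\theta_K}$, and every density $hf_{\theta_1}$ with $h$ continuous and $\sup|h-1|$ sufficiently small. Then TS satisfies \eqref{eq:opt} on this instance.
\end{theorem}

One may take for $\cQ$ all distributions on $[0,1]$, or all those with $\E|X|^p\le B$ for given $p>1$ and $B$. Then $C^*$ is the optimal constant of \citet{dmed} or of \citet{heavy}, respectively. On $[0,1]$, a prior that charges every uniform neighborhood of every positive continuous density covers all continuous densities. Logistic Gaussian process priors whose process has full support in $C[0,1]$ are of this kind. They attain the bound whenever the rewards have continuous densities.

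We turn to models with traps. Theorem~\ref{thm:char}(b) says that some prior fails. If the trap is nondegenerate, they all do.

\begin{theorem}\label{thm:none}
Suppose that a smooth model has a nondegenerate trap. Then for every prior of full support and every $K\ge2$ there is an instance on which TS satisfies
\[
\limsup_{T\to\infty}\frac{\E[\Reg(T)]}{\log T}>C^*.
\]
\end{theorem}

When the prior has a continuous density we can compute the excess. For a given instance let
\[
\cT=\{\theta:(\theta,\theta_1,\mu_2)\text{ is a trap}\},\quad
H_\theta=\nabla_\eta^2D(\theta\Vert\eta)\big|_{\eta=\theta_1},\quad
M_\theta=\nabla_\theta\nabla_\eta D(\theta\Vert\eta)\big|_{\eta=\theta_1}.
\]

\begin{theorem}\label{thm:exact}
Let the model be smooth and let $\Pi$ have a positive continuous Lebesgue density $q$. Assume that $\theta_1$ is an interior point and that $\mu_1>\mu_2>\mu_j$ for $j\ge3$. Assume that $\cT$ is a finite set of interior points, and that for each $\theta\in\cT$ the trap is nondegenerate and $M_\theta$ is invertible. Then TS satisfies
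\[
\lim_{T\to\infty}\frac{\E[\Reg(T)]}{\log T}
=C^*+\Delta_2\sum_{\theta\in\cT}\frac{\Lambda_\theta}{D(\theta\Vert\theta_1)},
\qquad
\Lambda_\theta=\frac{q(\theta)\det H_\theta}{q(\theta_1)\,|\det M_\theta|}.
\]
\end{theorem}

\begin{example}\label{ex}
Let the reward be $\theta+bI+Z$ with $\theta\in[-b,b]$, where $I$ is Bernoulli with mean $3/4$ and $Z$ is an independent standard normal variable. We verify in the Appendix that for large $b$ this smooth model has a nondegenerate trap $(0,u_b,\mu(0.6b))$, where $u_b/b\to3/4$. Hence no prior of full support is optimal. On the instance $(\theta_1,\theta_2)=(u_b,0.6b)$,
\[
\lim_{T\to\infty}\frac{\E[\Reg(T)]}{\log T}=C^*\Bigl(1+c_b\frac{q(0)}{q(u_b)}\Bigr),\qquad \lim_{b\to\infty}c_b=\frac3{25}.
\]
The uniform prior, which is also Jeffreys prior, loses about $12\%$. Other smooth positive priors lose an arbitrarily large factor.
\end{example}

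The bound itself remains attainable in the presence of traps. Fractional posteriors with a fixed power have been used in TS by \citet{jaiswal}, and it is enough to let the power tend to one slowly.

\begin{proposition}\label{prop:temper}
For every regular model and prior of full support there is a sequence $\beta_n\uparrow1$ such that TS becomes asymptotically optimal when $f_\theta^n$ is replaced by $(f_\theta^n)^{\beta_n}$ in the posterior.
\end{proposition}

\begin{remark}
Here is an informal reading of a trap. With probability about $e^{-nD(\theta\Vert\theta_1)}$ the first $n$ rewards of the optimal arm look like a sample from $P_\theta$. TS then neglects the arm for about $e^{n\Dinf(\theta,\mu_2)}$ rounds. The product decays exponentially unless $(\theta,\theta_1,\mu_2)$ is a trap. At a trap, each $n$ up to $\log T/D(\theta\Vert\theta_1)$ contributes a constant. These events are rare: by Lemma~\ref{lem:as} below, $\Reg(T)/\log T\to C^*$ almost surely even in Example~\ref{ex}.
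\end{remark}

\begin{remark}
The normal model has no trap, and the failure found by \citet{ht} has a different cause. Their priors are improper, whereas our proofs use $\Pi(\mu\le x)<\infty$. By Theorem~\ref{thm:exp}, the reference and Jeffreys priors of that model become optimal after multiplication by any positive function that makes them proper.
\end{remark}

\section{Inequalities for Posterior Distributions}\label{sec:ineq}
Fix a level $x<\mu_1$. For arm $1$ and a set $A\subset\{\mu\le x\}$ define
\[
R_n(A)=\frac{m_n(A)}{m_n(\mu>x)},\qquad R_n=R_n(\mu\le x),\qquad w_n=\frac{f^n_{\theta_1}}{m_n(\mu>x)},
\]
with $w_n=0$ when $f^n_{\theta_1}=0$. Thus $R_n$ is the posterior odds that the mean of the optimal arm is at most $x$. Fubini's theorem gives
\begin{equation}\label{eq:swap}
\E[R_n(A)]=\int_A\E_\theta[w_n]\,\Pi(\rd\theta).
\end{equation}
On the right the data come from $\theta$, and $w_n$ is the density at $\theta_1$, relative to $\Pi$, of the posterior conditioned on $\{\mu>x\}$. This conditioned posterior is misspecified, and such posteriors concentrate near the minimizers of $D(\theta\Vert\cdot)$ \citep{berk}. This is why traps matter.

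The three lemmas of this section are proved in the Appendix. The first is a form of the standard decomposition of \citet{ag} and \citet{ht}.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item[(a)] $\E\,\#\{t\le T:\tilde\theta_1(t)\in A,\ \mut^*(t)\le x\}\le\sum_{n\ge0}\E[\min\{R_n(A),T\}]$.
\item[(b)] Let $Y_{i,T}(x)=\#\{t\le T:J(t)=i,\ \mut_i(t)>x\}$ and $\delta>0$. If
\begin{equation}\label{eq:over}
\sum_n\Prob[\Pi_{i,n}(\mu>x)>e^{-n\delta}]<\infty,
\end{equation}
then $\E[(Y_{i,T}(x)-\delta^{-1}\log T)^+]$ is bounded in $T$.
\end{enumerate}
\end{lemma}

In the rest of this section the model is regular and the prior has full support.

\begin{lemma}\label{lem:ld}
If $\delta<\inf_{\eta\in A}D(\theta_i\Vert\eta)$, then $\sum_n\Prob[\Pi_{i,n}(A)>e^{-n\delta}]<\infty$. If $A$ is open and $\delta>\inf_{\eta\in A}D(\theta_i\Vert\eta)$, then $\sum_n\Prob[\Pi_{i,n}(A)<e^{-n\delta}]<\infty$.
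\end{lemma}

The next lemma is a strong law of the type obtained by \citet{typical}.

\begin{lemma}\label{lem:as}
If $\mu_1>\mu_2$, then almost surely $\mut_1(t)>x$ for all large $t$, and $N_i(t)/\log t\to1/\Dinf(\theta_i,\mu^*)$ for $i\ge2$.
\end{lemma}

Finally we record two consequences of \eqref{eq:lip}. Let $B(\theta,r)$ be the open ball and $S_n=\sum_{j\le n}L(X_{1,j})$. By compactness $c_r=\inf_\theta\Pi(B(\theta,r))>0$, and
\begin{equation}\label{eq:ball}
c_rf_\theta^ne^{-rS_n}\le m_n(B(\theta,r))\le f_\theta^ne^{rS_n}.
\end{equation}
Hence, if $A\subset B(\theta,r)$, $B(\theta_1,r)\subset\{\mu>x\}$ and $0<\beta\le1$, then
\begin{equation}\label{eq:frac}
\E[R_n(A)^\beta]\le c_r^{-1}\Phi(\theta,\beta,r)^n,\qquad
\Phi(\theta,\beta,r)=\int f_\theta^\beta f_{\theta_1}^{1-\beta}e^{2rL}.
\end{equation}
Since $f_\theta^\beta f_{\theta_1}^{1-\beta}\le f_\theta+f_{\theta_1}$, the quantity $\Phi(\theta,\beta,r)$ is finite for $2r\le a_0$ and tends to $\Phi(\theta,\beta,0)$ as $r\to0$, uniformly in $\theta$ and $\theta_1$. The limit is continuous in $(\theta,\theta_1)$, and it is less than one if $\beta<1$ and $\theta\ne\theta_1$.

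\section{Analysis for Models without Traps}\label{sec:pos}
A pull of arm $i$ either has $\mut^*(t)\le x$ or is counted by $Y_{i,T}(x)$. By Lemma~\ref{lem:count} and \eqref{eq:cont}, the bound \eqref{eq:opt} therefore follows if, for all $x<\mu^*$ close to $\mu^*$,
\begin{enumerate}
\item[(O)] \eqref{eq:over} holds for every suboptimal arm $i$ and every $0<\delta<\Dinf(\theta_i,x)$, and
\item[(U)] $\sum_n\E[R_n]<\infty$.
\end{enumerate}
Condition (O) limits overestimation of the suboptimal arms, and (U) limits underestimation of the optimal arm.

\begin{lemma}\label{lem:notrap}
Let the model be regular and the prior have full support. If $A\subset\{\mu\le x\}$ is compact and $(\theta,\theta_1,x)$ is not a trap for any $\theta\in A$, then $\sum_n\E[R_n(A)]<\infty$.
\end{lemma}

\begin{proof}
Let $\theta\in A$. There is $\eta$ with $\mu(\eta)>x$ and $D(\theta\Vert\eta)<D(\theta\Vert\theta_1)$. Choose $\lambda>0$ such that $Y=\log(f_{\theta_1}/f_\eta)+2\lambda L$ has negative mean under $P_\theta$. Since $|Y|\le CL$, we have $\E_\theta[e^{sY}]<1$ for all small $s>0$. Take $s<1$ so small that, in addition, the balls of radius $r=\lambda s$ around $\theta_1$ and $\eta$ lie in $\{\mu>x\}$. A geometric mean of two lower bounds from \eqref{eq:ball} gives
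\[
m_n(\mu>x)\ge c_r(f^n_{\theta_1})^{1-s}(f_\eta^n)^se^{-rS_n}.
\]
Together with the upper bound in \eqref{eq:ball} this yields
\[
\E[R_n(A\cap B(\theta,r))]\le c_r^{-1}\E_\theta\bigl[(f^n_{\theta_1}/f^n_\eta)^se^{2rS_n}\bigr]=c_r^{-1}\bigl(\E_\theta[e^{sY}]\bigr)^n.
\]
Finitely many of these balls cover $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}(a)]
Lemma~\ref{lem:ld} gives (O). Lemma~\ref{lem:notrap} with $A=\{\mu\le x\}$ gives (U).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
We first show that for $\eta\in\Theta$, a neighborhood $U$ of $\eta$ and $\ep>0$ there is $c>0$ with
\begin{equation}\label{eq:cover}
m_n(U)\ge ce^{-n\ep}f_\eta^n\qquad\text{for all $n$ and all data.}
\end{equation}
Take a ball around $\eta$ inside $U$ on which $\psi\le\psi(\eta)+\ep$, and cut it into its $2^d$ open orthants. For any data, $(\theta-\eta)\cdot\sum_j\phi(X_{i,j})\ge0$ on one of them, and there $f_\theta^n\ge e^{-n\ep}f_\eta^n$. So \eqref{eq:cover} holds with $c$ the least prior mass of these orthants.

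Put $\xi_n=n^{-1}\sum_{j\le n}\phi(X_{i,j})-\nabla\psi(\theta_i)$. Then
\begin{equation}\label{eq:lin}
\ell_n(\eta)-\ell_n(\theta_i)=(\eta-\theta_i)\cdot\xi_n-D(\theta_i\Vert\eta).
\end{equation}
The function $D(\theta_i\Vert\cdot)$ is convex and vanishes only at $\theta_i$. For each small $r>0$ there is therefore $\gamma>0$ with
\begin{equation}\label{eq:grow}
D(\theta_i\Vert\eta)\ge2\gamma|\eta-\theta_i|\qquad\text{whenever }|\eta-\theta_i|\ge r.
\end{equation}
If $|\xi_n|\le\ep<2\gamma$, then \eqref{eq:lin} is at most $\ep r-(1-\ep/(2\gamma))\Dinf(\theta_i,x)$ on $\{\mu>x\}$. Also $m_n(\Theta)\ge ce^{-n\ep}f^n_{\theta_i}$, and $\Prob[|\xi_n|>\ep]$ decays exponentially by Chernoff's bound. Taking $\ep$ small proves (O).

For (U) let $i=1$ and choose $r$ with $B(\theta_1,r)\subset\{\mu>x\}$. If $|\xi_n|\le\gamma$, then \eqref{eq:lin} is at most $-\gamma r$ on $\{\mu\le x\}$ by \eqref{eq:grow}. Using \eqref{eq:cover} at $\theta_1$ we get $R_n\le Ce^{-n\gamma r/2}$.

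If $|\xi_n|>\gamma$, one of the $2d$ points $\eta=\theta_1\pm\lambda e_j$ satisfies $(\eta-\theta_1)\cdot\xi_n\ge4\gamma'$, where $e_j$ are the unit vectors and $\gamma'=\lambda\gamma/(4\sqrt d)$. At these points $D(\theta_1\Vert\eta)=O(\lambda^2)$, so we may fix $\lambda<r$ with $D(\theta_1\Vert\eta)\le2\gamma'$. Then \eqref{eq:lin} is at least $2\gamma'$, and \eqref{eq:cover} at $\eta$ gives $w_n\le Ce^{-n\gamma'}$. In both cases
\[
R_n\le Ce^{-n\gamma r/2}+Ce^{-n\gamma'}\,\frac{m_n(\mu\le x)}{f^n_{\theta_1}}.
\]
The last ratio has expectation $\Pi(\mu\le x)\le1$, and (U) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
By uniform integrability, $\cQ$ is weakly compact and the mean is continuous on it. For $x<\bar\mu$ let $\cQ_x$ be the compact set of its members with mean at least $x$. Mixing $Q\in\cQ_x$ with weight $s$ of a member whose mean exceeds $x$ raises $D(P_{\theta_i}\Vert Q)$ by at most $-\log(1-s)$. Hence $\Dinf(\theta_i,x)=\inf_{Q\in\cQ_x}D(P_{\theta_i}\Vert Q)$. Compactness and lower semicontinuity of the divergence now give \eqref{eq:cont}.

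To prove (O), let $\delta+4\ep<\Dinf(\theta_i,x)$. We use the formula $D(P\Vert Q)=\sup_h\{\int h\,\rd P-\log\int e^h\rd Q\}$, where $h$ ranges over bounded continuous functions \citep[Lemma~6.2.13]{dz}. For each $Q\in\cQ_x$ it provides $h$ with $\int e^h\rd Q<1$ and $\E_{\theta_i}[h]>\delta+4\ep$. The first inequality persists near $Q$. Thus $\{\mu>x\}$ is a finite union of sets $A$, each with a single such $h$ that satisfies $\E_\theta[e^h]<1$ for all $\theta\in A$. For each of them
\[
\E\Bigl[\exp\Bigl(\sum_{j\le n}h(X_{i,j})\Bigr)\frac{m_n(A)}{f^n_{\theta_i}}\Bigr]\le1.
\]
By the inequalities of Markov and Hoeffding, $m_n(A)\le e^{-n(\delta+2\ep)}f^n_{\theta_i}$ except with exponentially small probability. Since $\Pi$ covers $f_{\theta_i}$, we have $m_n(\Theta)\ge ce^{-n\ep}f^n_{\theta_i}$, and (O) follows.

To prove (U), let $\gamma=\mu_1-x$. By uniform integrability the identity function has a bounded continuous truncation $h$ with $|\E_\theta[h]-\mu(\theta)|\le\gamma/4$ for all $\theta$. Then $u=h-\E_{\theta_1}[h]$ satisfies $\E_\theta[u]\le-\gamma/2$ whenever $\mu(\theta)\le x$. For small $\lambda>0$ put
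\[
z_\lambda=\E_{\theta_1}\Bigl[\frac1{1+\lambda u}\Bigr]=1+O(\lambda^2),\qquad v=z_\lambda(1+\lambda u),\qquad g=\frac{f_{\theta_1}}v.
\]
This form of density is familiar from the dual representation of $\Dinf$ \citep{dmed}. Fix $\lambda$ so small that $\Pi$ covers $g$ and $b=z_\lambda(1-\lambda\gamma/2)\in(0,1)$. Then $\E_\theta[v]\le b$ whenever $\mu(\theta)\le x$.

Take $b<b'<1$ and $A'=\{\theta:f_\theta\ge b'g\text{ a.e.}\}$, so that $\Pi(A')>0$. For $\theta\in A'$ we have $\E_\theta[v]\ge b'\int gv=b'$, which shows that $A'\subset\{\mu>x\}$. Therefore $w_n\le\Pi(A')^{-1}\prod_{j\le n}(v(X_{1,j})/b')$, and \eqref{eq:swap} gives $\E[R_n]\le\Pi(A')^{-1}(b/b')^n$.
\end{proof}

\section{Analysis for Models with Traps}\label{sec:neg}
In this section the model is regular and the prior has full support. We apply the exchange \eqref{eq:swap} to the whole run of the algorithm. It turns rounds in which the optimal arm is neglected into exploratory pulls in an instance where that arm is suboptimal. \citet{fragility} used a change of measure in the same direction to study the tail of the regret.

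Let $\tau_n$ be the round of the $(n+1)$-th pull of arm $1$, and define the events
\[
G(t)=\Bigl\{\max_{j\ge2}\mut_j(t)>x\Bigr\},\qquad \cE_n(\delta)=\{\tau_n\le e^{n\delta}\}\cap G(\tau_n).
\]

\begin{lemma}\label{lem:lower}
Let $\mu_1>\mu_2>\mu_j$ for $j\ge3$, and let $x<\mu_2$.
\begin{enumerate}
\item[(a)] If $\mu(\theta)\le x$ and $\delta>\Dinf(\theta,\mu_2)$, then $\Prob_\theta[\cE_n(\delta)]\to1$.
\item[(b)] For disjoint Borel sets $U_l\subset\{\mu\le x\}$ and numbers $\delta_l>0$,
\[
\E[\Reg(T)]\ge(C^*-o(1))\log T+\Delta_2\sum_l\ \sum_{n\le(\log T)/\delta_l}\int_{U_l}\E_\theta[w_n;\cE_n(\delta_l)]\,\Pi(\rd\theta),
\]
where the term $o(1)$ does not depend on $U_l$ and $\delta_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Under $\Prob_\theta$ arm $2$ is the unique optimal arm. By Lemma~\ref{lem:as}, almost surely $G(t)$ holds for all large $t$ and $n/\log\tau_n\to1/\Dinf(\theta,\mu_2)$.

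(b) Let $V_T$ count the rounds $t\le T$ in which $\mut_1(t)\le x$ and $G(t)$ holds. Each costs at least $\Delta_2$, so $\Reg(T)-\Delta_2V_T\ge0$. By Lemma~\ref{lem:as}, this difference divided by $\log T$ tends to $C^*$ almost surely. Fatou's lemma gives
\[
\E[\Reg(T)]\ge(C^*-o(1))\log T+\Delta_2\E[V_T].
\]
Write $N=N_1(t)$ and $g_t=\Prob[G(t)\mid\cF_t]$, which is the same function of the history in every instance. On $\cF_t$ the density of $\Prob_\theta$ with respect to $\Prob$ is $f_\theta^N/f_{\theta_1}^N$. Hence
\begin{align*}
\Prob[\mut_1(t)\le x,\ G(t)]
&=\int_{\mu\le x}\E\Bigl[g_t\frac{f_\theta^N}{m_N(\Theta)}\Bigr]\Pi(\rd\theta)
=\int_{\mu\le x}\E_\theta\Bigl[g_t\frac{f_{\theta_1}^N}{m_N(\Theta)}\Bigr]\Pi(\rd\theta)\\
&=\int_{\mu\le x}\E_\theta\bigl[w_N\,g_t\,\Pi_{1,N}(\mu>x)\bigr]\Pi(\rd\theta)\\
&\ge\int_{\mu\le x}\E_\theta\bigl[w_N;\ G(t),\ J(t)=1\bigr]\Pi(\rd\theta).
\end{align*}
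The last step holds because $G(t)$ and $J(t)=1$ imply $\mut_1(t)>x$. Summing over $t\le T$ we obtain
\[
\E[V_T]\ge\sum_n\int_{\mu\le x}\E_\theta[w_n;\ \tau_n\le T,\ G(\tau_n)]\,\Pi(\rd\theta),
\]
which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}(b)]
Let $(\theta_0,\theta_1,x)$ be a trap. By connectedness there is $\theta_2$ with $x<\mu_2<\mu_1$. Give any further arms the parameter $\theta_0$. By assumption there is a dense sequence $(\eta_j)_{j\ge1}$ with $D(\theta_0\Vert\eta_j)\ne D(\theta_0\Vert\theta_1)$.

If $\mu(\eta_j)>x$, the trap property gives $D(\theta_0\Vert\eta_j)>D(\theta_0\Vert\theta_1)$. By the law of large numbers, $W_j=\sup_nf^n_{\eta_j}/f^n_{\theta_1}$ is then finite almost surely under $\Prob_{\theta_0}$. Choose $0<\ep_j\le2^{-j}$, with $\Prob_{\theta_0}[\ep_jW_j>2^{-j}]\le2^{-j-1}$ for these $j$. Let $\Pi$ be proportional to the measure with unit atoms at $\theta_0$ and $\theta_1$ and atoms $\ep_j$ at $\eta_j$.

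This prior has full support and $\Pi(\{\theta_0\})\ge1/3$. With $\Prob_{\theta_0}$-probability at least $1/2$ we have $m_n(\mu>x)\le f^n_{\theta_1}$, that is $w_n\ge1$, for all $n$. Lemma~\ref{lem:lower} with the set $\{\theta_0\}$ and $\delta>\Dinf(\theta_0,\mu_2)$ gives $\liminf\E[\Reg(T)]/\log T\ge C^*+\Delta_2/(6\delta)$.
\end{proof}

In Theorem~\ref{thm:none} the prior is given and may be singular. A nondegenerate trap persists under perturbation, and we search among the nearby traps for one to which the prior is vulnerable.

\begin{proof}[Proof of Theorem~\ref{thm:none}]
Let $(\theta_0,\eta_0,x)$ be a nondegenerate trap. By continuity we can choose, in this order, a closed ball $B$ around $\eta_0$ in the interior of $\Theta$ on which $x<\mu<\bar\mu$, a number $a>0$, and an open set $U\subset\{\mu<x\}$ containing $\theta_0$, such that for all $\theta\in U$
\[
2aI\preceq\nabla^2D(\theta\Vert\cdot)\preceq(2a)^{-1}I\ \text{ on }B,\qquad
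D(\theta\Vert\cdot)\ge D(\theta\Vert\eta_0)+2a\ \text{ on }\{\mu\ge x\}\setminus\operatorname{int}B.
\]
Then $D(\theta\Vert\cdot)$ has a unique minimizer $\sigma(\theta)$ on $\{\mu\ge x\}$. It lies in the interior of $B$ and depends continuously on $\theta\in U$. Fix $\theta_2$ with $x<\mu_2<\min_B\mu$, give any further arms the parameter $\theta_0$, and fix $\delta>\max_{\theta,\eta}D(\theta\Vert\eta)$. We shall choose $\theta_1\in B$ later, and the laws $\Prob_\theta$ do not depend on this choice.

Let $\cG_n$ be the event that
\[
aI\preceq-\nabla^2\ell_n\preceq a^{-1}I\ \text{ on }B,\qquad \ell_n\le\ell_n(\eta_0)-a\ \text{ on }\{\mu>x\}\setminus B.
\]
The uniform law of large numbers and Lemma~\ref{lem:lower}(a) give $\Prob_\theta[\cG_n\cap\cE_n(\delta)]\to1$ for each $\theta\in U$. So there are $n_1$ and a Borel set $U'\subset U$ with $\Pi(U')>0$ such that this probability is at least $3/4$ for all $n\ge n_1$ and $\theta\in U'$. Under $\Prob_\theta$ the score $\nabla\ell_n(\sigma(\theta))$ has mean zero and second moment at most $\E_\theta[L^2]/n$. By Chebyshev's inequality,
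\begin{equation}\label{eq:good}
\Prob_\theta\bigl[\cG_n,\ \cE_n(\delta),\ |\nabla\ell_n(\sigma(\theta))|\le C/\sqrt n\bigr]\ge\tfrac12\qquad(n\ge n_1,\ \theta\in U').
\end{equation}

We now choose $\theta_1$. Let $\kappa$ be the image under $\sigma$ of the restriction of $\Pi$ to $U'$. For any Radon measure $\nu$ on $\R^d$, the ratio of the $\nu$-mass to the $\kappa$-mass of shrinking closed balls has a finite limit at $\kappa$-almost every center \citep[Theorem~2.12]{mattila}. We apply this to the sum of $\Pi$ and Lebesgue measure, and take such a center $\theta_1\in B$ in the support of $\kappa$. The closed balls $B_r$ around $\theta_1$ then satisfy $\Pi(B_r)\le C\kappa(B_r)$ for all $r>0$, and $\zeta(r)=\kappa(B_r)/r^{d+1}\to\infty$ as $r\to0$. Pick $r_k\ge1/k$ with $\zeta(r_k)\ge\frac12\sup_{r\ge1/k}\zeta(r)$. Then $r_k\to0$, and the sets $U_k=U'\cap\sigma^{-1}(B_{r_k})$ satisfy
\begin{equation}\label{eq:double}
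\Pi(B_{jr_k})\le Cj^{d+1}\kappa(B_{r_k})=Cj^{d+1}\Pi(U_k)\qquad(j\ge1).
\end{equation}

Let $k$ be large, $\theta\in U_k$ and $r_k^{-2}\le n\le2r_k^{-2}$. The constants below do not depend on $k$ or $\theta$. On the event in \eqref{eq:good} we have $|\nabla\ell_n(\theta_1)|\le C/\sqrt n+r_k/a\le C'/\sqrt n$. For $\eta\in B$ Taylor's formula gives
\[
n(\ell_n(\eta)-\ell_n(\theta_1))\le C'\sqrt n\,|\eta-\theta_1|-\frac{an}2|\eta-\theta_1|^2\le C-\frac{an}4|\eta-\theta_1|^2.
\]
On $\{\mu>x\}\setminus B$ the left side is at most $C-an$, by comparison with $\eta_0$. As $\Theta$ is bounded, $f^n_\eta/f^n_{\theta_1}\le C\exp(-c|\eta-\theta_1|^2/r_k^2)$ on all of $\{\mu>x\}$. By \eqref{eq:double},
\[
\frac1{w_n}\le C\sum_{j\ge1}e^{-c(j-1)^2}\Pi(B_{jr_k})\le C\,\Pi(U_k).
\]
Hence $\int_{U_k}\E_\theta[w_n;\cE_n(\delta)]\Pi(\rd\theta)\ge c$ for at least $r_k^{-2}-1$ values of $n\le2r_k^{-2}$. At the horizons $T_k=\lceil\exp(2\delta r_k^{-2})\rceil$, Lemma~\ref{lem:lower}(b) gives $\E[\Reg(T_k)]\ge(C^*+c/(2\delta)-o(1))\log T_k$.
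\end{proof}

For Theorem~\ref{thm:exact} we need the limit of the integral in \eqref{eq:swap} near a trap. It is computed in the Appendix by Laplace's method.

\begin{lemma}\label{lem:local}
In the setting of Theorem~\ref{thm:exact}, let $\theta\in\cT$ and let $U$ be a sufficiently small ball around $\theta$. For every $x<\mu_1$ such that $\theta_1$ is the only minimizer of $D(\theta\Vert\cdot)$ on $\{\mu\ge x\}$,
\[
\lim_{n\to\infty}\int_U\E_{\theta'}[w_n]\,\Pi(\rd\theta')=\Lambda_\theta.
\]
If also $x<\mu_2$ and $\delta>D(\theta\Vert\theta_1)$, the same holds with $\E_{\theta'}[w_n;\cE_n(\delta)]$ in place of $\E_{\theta'}[w_n]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For the lower bound take $x<\mu_2$ close to $\mu_2$. By compactness, $\theta_1$ is still the only minimizer of $D(\theta\Vert\cdot)$ on $\{\mu\ge x\}$ for each $\theta\in\cT$. Apply Lemma~\ref{lem:lower}(b) to small disjoint balls around the points of $\cT$, with numbers $\delta_\theta>D(\theta\Vert\theta_1)$. Lemma~\ref{lem:local} gives
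\[
\liminf_{T\to\infty}\frac{\E[\Reg(T)]}{\log T}\ge C^*+\Delta_2\sum_{\theta\in\cT}\frac{\Lambda_\theta}{\delta_\theta},
\]
and we let $\delta_\theta\downarrow D(\theta\Vert\theta_1)$.

For the upper bound fix $0<\delta_\theta<D(\theta\Vert\theta_1)$. Since $\Phi(\theta,1-s,0)=1-sD(\theta\Vert\theta_1)+o(s)$, we can choose $s$ and then $r$ so small that $\Phi(\theta,1-s,r)\le e^{-s\delta_\theta}$ for all $\theta\in\cT$. We also require that $2r\le a_0$, that $\mu>(\mu_1+\mu_2)/2$ on $B(\theta_1,r)$, and that each $U_\theta=B(\theta,r)$ lies in $\{\mu<\mu_2\}$ and is small enough for Lemma~\ref{lem:local}.

The set of $\theta'$ for which $(\theta',\theta_1,x)$ is a trap is compact, and it decreases to $\cT$ as $x\downarrow\mu_2$. We may therefore fix $x\in(\mu_2,(\mu_1+\mu_2)/2)$ for which it is contained in $\bigcup_\theta U_\theta$. Lemma~\ref{lem:notrap} then applies to $\{\mu\le x\}\setminus\bigcup_\theta U_\theta$. By \eqref{eq:frac}, \eqref{eq:swap} and Lemma~\ref{lem:local}, the numbers $\E[R_n(U_\theta)]$ are finite and tend to $\Lambda_\theta$. We use this for $n<(\log T)/\delta_\theta$. For larger $n$ we use
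\[
\E[\min\{R_n(U_\theta),T\}]\le T^s\,\E[R_n(U_\theta)^{1-s}]\le c_r^{-1}T^se^{-ns\delta_\theta},
\]
whose sum over these $n$ is bounded in $T$. Lemma~\ref{lem:count}(a) now gives
\begin{equation}\label{eq:low}
\E\,\#\{t\le T:\mut^*(t)\le x\}\le\Bigl(\sum_{\theta\in\cT}\frac{\Lambda_\theta}{\delta_\theta}+o(1)\Bigr)\log T.
\end{equation}

Put $x_2=x$. If $K\ge3$, fix $x'\in(\mu_3,\mu_2)$ and put $x_i=x'$ for $i\ge3$. Take $y\in(x,\mu_1)$, and divide the pulls of each arm $i\ge2$ into three classes according to the value of $\mut_i(t)=\mut^*(t)$.

First, by Lemmas~\ref{lem:count}(b) and~\ref{lem:ld}, the expected number of pulls with $\mut_i(t)>y$ is at most $(1+o(1))\log T/\Dinf(\theta_i,y)$.

Second, the number of pulls with $x_i<\mut_i(t)\le y$ is at most $\min\{W,Y_{i,T}(x_i)\}$, where $W=\#\{t\ge1:\mut_1(t)\le y\}$. By the same lemmas its expectation is at most $\E[\min\{W,C\log T\}]+O(1)$. This is $o(\log T)$, because $W$ is finite almost surely by Lemma~\ref{lem:as}.

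Third, the pulls with $\mut_i(t)\le x_i$ are bounded by \eqref{eq:low} when $i=2$. For $i\ge3$ let $R_{1,n}$ and $R_{2,n}$ be the odds $R_n$ of arms $1$ and $2$ at level $x'$. Inequality \eqref{eq:step} in the Appendix applies to both arms, so
\[
\Prob[\mut^*(t)\le x'\mid\cF_t]\le\sqrt{R_{1,N_1(t)}R_{2,N_2(t)}}\ \Prob[J(t)\in\{1,2\}\mid\cF_t].
\]
Each value of $(N_1(t),N_2(t))$ is left at most once. The expected number of these rounds is thus at most $\sum_n\E[R_{1,n}^{1/2}]\cdot\sum_n\E[R_{2,n}^{1/2}]$. This is finite by \eqref{eq:frac} with $\beta=1/2$ and a finite cover of $\{\mu\le x'\}$.

We weight these counts by the gaps, add them, and let $y\uparrow\mu_1$ and $\delta_\theta\uparrow D(\theta\Vert\theta_1)$.
\end{proof}

\begin{remark}
In the instance $(\theta,\theta_2,\dots,\theta_K)$ with $\theta\in\cT$, TS explores arm $1$ about $\log T/D(\theta\Vert\theta_1)$ times. Theorem~\ref{thm:exact} shows that it pays for this exploration a second time at $\theta_1$, reweighted by the prior and a Jacobian. This fits the result that TS makes at most twice as many mistakes as any policy on average over the prior, and that the factor two is sharp \citep{guha,sellke}.
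\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:temper}]
The proof of Lemma~\ref{lem:count} applies unchanged to the tempered posterior. So does that of Lemma~\ref{lem:ld} if $\beta_n\to1$, and (O) holds.

With the power $\beta$ on the likelihood, the argument for \eqref{eq:frac} bounds the expected odds of $B(\theta,r)$ against $B(\theta_1,r)$ by $c_r^{-1}\Phi(\theta,\beta,r)^n$. In particular $\E[R_n]$ is finite for each $n$. For $k\ge2$, compactness gives $r\le1/k$ such that $\Phi(\theta,1-1/k,r)$ is bounded by a constant less than one over all pairs with $\rho(\theta,\theta_1)\ge1/k$. The complement of $B(\theta_1,1/k)$ is covered by balls of radius $r$ centered in it, whose number is bounded uniformly in $\theta_1$. With the power $1-1/k$, its expected odds against $B(\theta_1,1/k)$ are therefore at most $n^{-2}$ for all $\theta_1$ and all $n\ge n_k$. Take $n_k$ strictly increasing, and put $\beta_n=1-1/k$ for $n_k\le n<n_{k+1}$ and $\beta_n=1/2$ for $n<n_2$. Since $B(\theta_1,1/k)\subset\{\mu>x\}$ for large $k$, (U) follows.
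\end{proof}

\section{Conclusion}
We studied Thompson sampling with proper priors in general reward models. In regular models without traps and in exponential families, every prior of full support is asymptotically optimal, and nonparametric priors attain the bound under a support condition. In smooth models with a nondegenerate trap no prior of full support is optimal, and the excess regret has an explicit form. A vanishing amount of tempering removes it.

Three questions remain. Our characterization assumes a compact parameter space, and a version for all non-compact models would have to account for traps at infinity. If all traps of a model are degenerate, we do not know whether some prior is still optimal. Finally, we have not given a criterion for improper priors in general models.

\appendix
\section*{Appendix: Proofs of Lemmas and of the Example}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
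(a) The samples are independent given $\cF_t$, and arm $1$ is pulled if $\mut_1(t)>x\ge\max_{j\ne1}\mut_j(t)$. Hence
\begin{equation}\label{eq:step}
\Prob[\tilde\theta_1(t)\in A,\ \mut^*(t)\le x\mid\cF_t]\le R_{N_1(t)}(A)\,\Prob[J(t)=1\mid\cF_t].
\end{equation}
The event $\{J(t)=1,\,N_1(t)=n\}$ occurs for at most one $t$. So the rounds with $N_1(t)=n$ contribute at most $\E[R_n(A);R_n(A)\le T]$ on $\{R_n(A)\le T\}$. On the complement they contribute at most $T\,\Prob[R_n(A)>T]$.

(b) At most $\delta^{-1}\log T+1$ pulls of arm $i$ have $N_i(t)<\delta^{-1}\log T$. By \eqref{eq:over}, the pulls with $\Pi_{i,N_i(t)}(\mu>x)>e^{-\delta N_i(t)}$ have finite expected number. In any round satisfying neither condition, $\mut_i(t)>x$ has conditional probability at most $1/T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ld}]
Apply Chernoff's bound to the average of $L$ and to the log-likelihood ratios at the points of a fine finite net. By \eqref{eq:lip}, for each $\ep>0$,
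\[
\sup_\eta|\ell_n(\eta)-\ell_n(\theta_i)+D(\theta_i\Vert\eta)|\le\ep
\]
except with exponentially small probability. Let $D_A=\inf_{\eta\in A}D(\theta_i\Vert\eta)$. On this event $m_n(A)/f^n_{\theta_i}\le e^{-n(D_A-\ep)}$. If $A$ is open and nonempty, then also $m_n(A)/f^n_{\theta_i}\ge ce^{-n(D_A+2\ep)}$, since $D(\theta_i\Vert\cdot)$ is continuous and $\Pi$ has full support. Use these bounds for $A$ and for $\Theta$, where $D_\Theta=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:as}]
We use L\'evy's extension of the Borel--Cantelli lemma \citep[Section~12.15]{williams}: for events $A_t\in\cF_{t+1}$, almost surely the partial sums of $\mathbf 1_{A_t}$ and of $\Prob[A_t\mid\cF_t]$ either both converge, or both diverge with ratio tending to one. All statements below hold almost surely. By Lemma~\ref{lem:ld}, $\Pi_{i,n}$ concentrates at $\theta_i$ exponentially fast.

Let $\mu^*<y<\bar\mu$, and suppose that some arms are pulled only finitely often. Each of them eventually has a fixed positive conditional probability of a sample above $y$. The other arms have samples below $y$ with conditional probability tending to one. Thus one of the former arms is pulled infinitely often, a contradiction. Hence all $N_i(t)\to\infty$. It follows that $\Prob[J(t)=1\mid\cF_t]\to1$ and $N_1(t)/t\to1$. Then $\Pi_{1,N_1(t)}(\mu\le x)$ is summable in $t$, which proves the first claim.

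Let $i\ge2$ and $\delta>\Dinf(\theta_i,y)$. By Lemma~\ref{lem:ld}, $\Prob[J(t)=i\mid\cF_t]\ge\frac12e^{-\delta N_i(t)}$ for large $t$. Therefore $N_i(t)\ge\frac t3e^{-\delta N_i(t)}$ for large $t$, and $\liminf N_i(t)/\log t\ge1/\delta$.

Now let $\mu_i<x<\mu^*$ and $0<\delta<\Dinf(\theta_i,x)$. For large $t$ a pull of arm $i$ requires $\mut_i(t)>x$, which has conditional probability at most $e^{-\delta N_i(t)}$. So for each $\ep>0$ only finitely many pulls have $\delta N_i(t)\ge(1+\ep)\log t$, and $\limsup N_i(t)/\log t\le1/\delta$. Let $x,y\to\mu^*$ and use \eqref{eq:cont}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Substitute $\theta'=\theta+h/\sqrt n$. The integral becomes
\begin{equation}\label{eq:h}
\int_{\sqrt n(U-\theta)}\E_{\theta'}[n^{-d/2}w_n]\,q(\theta')\,\rd h.
\end{equation}
Let $Z_n=\sqrt n\,\nabla\ell_n(\theta_1)$. Its mean under $\Prob_{\theta'}$ is $-\sqrt n\,\nabla_\eta D(\theta'\Vert\theta_1)$. This gradient is continuously differentiable in $\theta'$, vanishes at $\theta$, and has the invertible derivative $M_\theta$ there. If $U$ is small, we thus have $|\E_{\theta'}Z_n|\ge c|h|$ for $\theta'\in U$. For fixed $h$, Lyapunov's central limit theorem shows that $Z_n$ converges in law to $Z-M_\theta h$, where $Z$ is a centered Gaussian vector whose law does not depend on $h$.

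We first dominate the integrand. Let $\bar L=S_n/n\ge1$ and $\eta=\theta_1+v/\sqrt{n\bar L}$ with $|v|\le1$. For large $n$ these points are interior and have mean above $x$, and Taylor's formula gives $\log(f_\eta^n/f^n_{\theta_1})\ge v\cdot Z_n/\sqrt{\bar L}-1/2$. Integrating over the cap where $v\cdot Z_n\ge|Z_n|/2$ we obtain
\[
n^{-d/2}w_n\le C\bar L^{d/2}e^{-|Z_n|/(2\sqrt{\bar L})}
\le\frac{C\bar L^{d+1/2}}{(1+|Z_n|)^{d+1}}
\le C\bar L^{d+1/2}\frac{(1+|Z_n-\E_{\theta'}Z_n|)^{d+1}}{(1+|h|)^{d+1}}.
\]
Each moment of $\bar L$ and of $Z_n-\E_{\theta'}Z_n$ is bounded uniformly in $n$ and $\theta'$ by \eqref{eq:lip}. So the $L^2$ norm of $n^{-d/2}w_n$ is at most $C(1+|h|)^{-d-1}$. This gives uniform integrability for fixed $h$, and an integrable bound in \eqref{eq:h}.

We next find the limit. Under $\Prob_\theta$ the sequence $Z_n$ is tight. With probability tending to one, $\ell_n-\ell_n(\theta_1)\le-c$ on the part of $\{\mu>x\}$ outside a small ball around $\theta_1$, and $\nabla^2\ell_n\preceq-cI$ inside this ball. Moreover, uniformly for bounded $v$,
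\[
n\bigl(\ell_n(\theta_1+v/\sqrt n)-\ell_n(\theta_1)\bigr)=v\cdot Z_n-\tfrac12v^\top H_\theta v+o_P(1).
\]
Integrating the exponential of this expression against the prior gives
\begin{equation}\label{eq:laplace}
n^{-d/2}w_n=\frac{\sqrt{\det H_\theta}}{(2\pi)^{d/2}q(\theta_1)}\exp\Bigl(-\frac12Z_n^\top H_\theta^{-1}Z_n\Bigr)+o_P(1).
\end{equation}
For fixed $h$, \eqref{eq:lip} gives $\E_\theta[(f_{\theta'}/f_\theta-1)^2]=O(1/n)$, so $\E_\theta[(f^n_{\theta'}/f^n_\theta)^2]$ is bounded. Consider events that involve the rewards of arm $1$ only through the first $n$. By the Cauchy--Schwarz inequality, if their probabilities tend to zero under $\Prob_\theta$, they do so under $\Prob_{\theta'}$. Thus \eqref{eq:laplace} also holds under $\Prob_{\theta'}$, and \eqref{eq:h} tends to
\[
\frac{q(\theta)\sqrt{\det H_\theta}}{(2\pi)^{d/2}q(\theta_1)}\,\E\int\exp\Bigl(-\frac12(Z-M_\theta h)^\top H_\theta^{-1}(Z-M_\theta h)\Bigr)\rd h=\Lambda_\theta.
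\]
For the last claim, note that $D(\theta\Vert\theta_1)=\Dinf(\theta,\mu_2)$. By Lemma~\ref{lem:lower}(a) the complements of $\cE_n(\delta)$ are events of the kind just considered, so removing them does not change the limit.
\end{proof}

\begin{proof}[Verification of Example~\ref{ex}]
The noise $X=bI+Z$ has density $f(z)=\frac14\varphi(z)+\frac34\varphi(z-b)$, where $\varphi$ is the standard normal density. Put $\omega(z)=\frac34\varphi(z-b)/f(z)$. Then $(\log f)'(z)=-z+b\omega(z)$ and $\omega'=b\omega(1-\omega)$. Hence the model is smooth, with $L(z)=C(1+|z|)$. We have $D(\theta\Vert\eta)=k(\eta-\theta)$, where $k(u)=\E\log(f(X)/f(X-u))$. Since $-\log f(z)=\frac12\min\{z^2,(z-b)^2\}+O(1)$, as $b\to\infty$
\[
\frac{k(vb)}{b^2}\to k_\infty(v)=\frac18v^2+\frac38\min\{v^2,(1-v)^2\}\qquad\text{uniformly for }v\in[0,1].
\]
The limit increases on $[0,\frac12]$, decreases on $[\frac12,\frac34]$ and increases on $[\frac34,1]$.

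For $u\ge0.6b$ we have $X-u\le0.4b+Z$. As $\omega(z)\le\min\{1,3e^{b(z-b/2)}\}$,
\[
k''(u)\ge1-b^2\E[\omega(X-u)]\ge1-b^2\bigl(\Prob[Z>b/20]+3e^{-b^2/20}\bigr)\ge\tfrac12
\]
for large $b$. So $k$ has a single critical point $u_b$ in $[0.6b,\infty)$, it is a nondegenerate minimum, and $u_b/b\to3/4$. This gives the trap.

On the instance $(u_b,0.6b)$, let $\theta\in\cT$ and $u=u_b-\theta$. Then $u\ge u_b-0.6b$, and $u$ minimizes $k$ on $[u-0.1b,u+0.1b]$. For large $b$ the shape of $k_\infty$ excludes $u\le0.6b$. Hence $u=u_b$ and $\cT=\{0\}$. Here $H_0=-M_0=k''(u_b)$, so Theorem~\ref{thm:exact} gives the stated formula with
\[
c_b=\frac{\Dinf(\theta_2,\mu_1)}{k(u_b)}\to\frac{k_\infty(0.15)}{k_\infty(0.75)}=\frac3{25}.\qedhere
\]
\end{proof}

\end{document}
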